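\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ro}{r_{<}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\title{Ordered Ramsey numbers of typical\\matchings versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
For every fixed $t\geq3$, we show that the ordered Ramsey number of a
random perfect matching on $n$ vertices versus $K_t$ lies between
$n^{\frac12\log_2t+\frac12-o(1)}$ and $n^{\frac12\log_2(t-1)+1+o(1)}$
with high probability. Thus the typical exponent is $\frac12\log_2t+O(1)$,
which is asymptotically half of the exponent in the general upper bound
of Conlon, Fox, Lee and Sudakov. We also show that almost every ordered
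matching has diagonal ordered Ramsey number at most
$n^{(1/4+o(1))\log_2n}$.
\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices,
and copies of ordered graphs are required to preserve this order. The
\emph{ordered Ramsey number} $\ro(F,G)$ is the least $N$ such that every
red-blue coloring of the pairs in $[N]=\{1,\ldots,N\}$ has a red copy of
$F$ or a blue copy of $G$. We write $\ro(F)=\ro(F,F)$. An \emph{ordered
matching} is a perfect matching on $[n]$, where $n$ is even. Let $K_t(s)$
be the complete $t$-partite ordered graph whose parts are intervals of
size $s$, so that $K_t(1)=K_t$. Logarithms have base two unless another
base is shown.

Matchings have linear Ramsey numbers in the unordered setting. Balko,
Cibulka, Kr\'al and Kyn\v cl \cite{BCKK} and Conlon, Fox, Lee and Sudakov
\cite{CFLS} independently discovered that their ordered Ramsey numbers
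can be superpolynomial. The basic upper bound \cite[Theorem 2.1]{CFLS}
states that every ordered matching $M$ on $n$ vertices satisfies
\begin{equation}\label{eq:cfls}
 \ro(M,K_t(s))\leq s\,n^{\lceil\log t\rceil}.
\end{equation}
In particular $\ro(M)\leq n^{\lceil\log n\rceil}$. Conlon, Fox, Lee and
Sudakov proved that $\ro(M)\geq n^{\log n/(20\log\log n)}$ for almost
every $M$, and they asked to close the gap \cite[Problem 6.2]{CFLS}.
Li \cite{Li} recently extended this lower bound to more colors.

Work on the sharpness of \eqref{eq:cfls} for fixed cliques has
concentrated on triangles. There are ordered matchings with
$\ro(M,K_3)=\Omega((n/\log n)^{4/3})$ \cite{CFLS}. For a random matching
between the two halves of $[n]$, Rohatgi \cite{Rohatgi} obtained a power
saving over \eqref{eq:cfls}, and Balko and Poljak \cite{BP} improved the
bound to $O(n^{7/4})$. Chen, Lin and You \cite{CLY} proved the lower bound
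$\Omega(n^{4/3}/(\log n)^{1/3})$ in the same model.

We study how the exponent grows with the size of the clique. Let $M_n$ be
chosen uniformly from the ordered matchings on $[n]$. An event holds
\emph{with high probability} if its probability tends to one as
$n\to\infty$ through even integers.

\begin{theorem}\label{thm:main}
Fix an integer $t\geq3$ and $\eps>0$. With high probability,
\[
 n^{\frac12\log t+\frac12-\eps}\leq\ro(M_n,K_t)
 \leq n^{\frac12\log(t-1)+1+\eps}.
\]
\end{theorem}

For every $t$, the two exponents differ by less than $1/2$ when $\eps$ is
small. Hence the logarithmic growth of the exponent in \eqref{eq:cfls} is
necessary, and the correct coefficient of $\log t$ for almost all
matchings is $1/2$. Our upper bound is uniform in $t$ and also applies to
$K_t(s)$. This reduces the exponent in the typical diagonal bound by a
factor of four.

\begin{corollary}\label{cor:diagonal}
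For every $\eps>0$, with high probability
$\ro(M_n)\leq n^{(1/4+\eps)\log n}$.
\end{corollary}

The proof of \eqref{eq:cfls} finds two sets of size $N/n$ with only blue
edges between them, and then recurses into both. In
Section~\ref{sec:upper}, we find two such sets whose sizes have product
$N^2/n^{1+o(1)}$. Geneson \cite{Geneson} embedded permutation matrices in
dense matrices by translating intervals independently and controlling cell
occupancies. We use independent translations at several scales, control
the occupancies of rectangles of all shapes, and reserve separate space
for the few edges on which the translations fail.

For the lower bound, we blow up a $K_t$-free graph and take a union bound
over systems of intervals, as is done for triangles in \cite{CLY}. The
main work is the construction of the graph in
Section~\ref{sec:construction}. Its vertices are words, and adjacency
requires certain hash values of their letters to agree. We bound its
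clique number in Section~\ref{sec:cliques}. In Section~\ref{sec:edges}, we
find many disjoint complete bipartite graphs in each large set of its
vertices. Section~\ref{sec:random} applies both bounds to $M_n$.

\section{An upper bound from rectangle occupancies}\label{sec:upper}

Put $L=2\lceil\log n\rceil$. Call an ordered matching on $[n]$
\emph{dispersed} if, for all intervals $I,J\subseteq[n]$ with
$|I||J|\leq2n$, at most $L$ vertices of $I$ have their partner in $J$.

\begin{theorem}\label{thm:upper}
Let $\eps>0$, let $n$ be sufficiently large in terms of $\eps$, and let
$M$ be a dispersed ordered matching on $[n]$. For all integers $t\geq2$
and $s\geq1$,
\[
 \ro(M,K_t(s))\leq 2s\,n^{(1+\eps)(1+\frac12\log(t-1))}.
\]
\end{theorem}

The theorem follows by iterating the next lemma.

\begin{lemma}\label{lem:pair}
Let $\eps$, $n$ and $M$ be as in Theorem~\ref{thm:upper}, and let
$N\geq n^{1+\eps}$. If a red-blue coloring of the pairs in $[N]$ has no
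red copy of $M$, then there are sets $A,B\subseteq[N]$ such that $A$
precedes $B$, all edges between them are blue, and
$|A||B|\geq N^2/n^{1+\eps}$.
\end{lemma}

\begin{proof}
Fix an integer $h\geq2$ with $h>5/\eps$, and put
\[
 d=\lceil n^{1/h}\rceil,\qquad k=2h+1,\qquad K=kL,\qquad
 c=2d(2K+1),\qquad Q=d^{h+4}.
\]
For large $n$ we have $n\leq d^h\leq2n$, $c^h\leq N$, $c^2<Q$ and
$8Q\leq n^{1+\eps}$. For $0\leq l\leq h$, split $[d^h]$ into intervals of
length $d^{h-l}$, and call their nonempty intersections with $[n]$ the
\emph{$l$-blocks}. Let $N'\geq N/2$ be the largest multiple of $c^h$ not
exceeding $N$. Split $[N']$ into $c^l$ equal intervals, called
\emph{$l$-windows}, and index them in lexicographic order by the sequences
\[
 (x_1,o_1,\ldots,x_l,o_l),\qquad x_j\in[2d],\quad o_j\in[2K+1].
\]
The \emph{address} of this window is $(x_1,\ldots,x_l)$.

Suppose that some $l$-window has only blue edges to at least $c^{2l}/Q$
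other $l$-windows. At least half of them lie on the same side of it, and
we obtain $A$ and $B$ with $|A||B|\geq N'^2/(2Q)\geq N^2/n^{1+\eps}$. We
assume that there is no such window and construct a red copy of $M$.

Two addresses of length $l$, possibly equal, are \emph{linked} if they
belong to two distinct $l$-windows with only blue edges between them. Each
address of length $l$ is linked to at most
$(2K+1)^lc^{2l}/Q\leq\Lambda d^{2l}/Q$ addresses, where
$\Lambda=(\log n)^{O(1)}$. Since $c^2<Q$, no addresses of length one are
linked.

Give every block $I$ an independent shift $X_I$, uniform on
$\{0,\ldots,d-1\}$. If $i$ lies in the $j$th $l$-block inside the
$(l-1)$-block $I$, put $x_l(i)=j+X_I$. The \emph{$l$-address} of $i$ is
$(x_1(i),\ldots,x_l(i))$. For $1\leq l<h$, call $i$ \emph{$l$-critical} if
the $(l+1)$-addresses of $i$ and its partner are linked. We claim that the
shifts can be chosen so that, for every such $l$, each $l$-block contains
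at most $K$ vertices that are $l$-critical.

Fix an $l$-block $I$ and an address $w$ of length $l$. Let $\cB$ consist
of the addresses of length $l+1$ that are linked to an extension of $w$,
and put
\[
 p=|\cB|d^{-l-1}\leq2\Lambda d^{l-h-2}.
\]
Let $Y$ be the set of partners of vertices of $I$. As $M$ is dispersed, an
$(h-l)$-block contains at most $L$ elements of $Y$. Hence a $j$-block with
$j\leq h-l$ contains at most $Ld^{h-l-j}$ of them. If more than $K$
elements of $Y$ have their $(l+1)$-address in $\cB$, then some $k$ of
these elements, say $y_1,\ldots,y_k$, lie in distinct $(h-l)$-blocks.

We bound the expected number of such sequences. Given
$y_1,\ldots,y_{\nu-1}$, classify $y_\nu$ by the least $j\leq h-l$ for
which its $j$-block contains no earlier term. There are at most
$kLd^{h-l-j+1}$ choices of $y_\nu$ for each $j$. The shifts of the blocks
containing $y_\nu$ at levels $j,\ldots,l$ do not affect the earlier terms.
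Conditionally on all other shifts, the $(l+1)$-address of $y_\nu$
therefore lies in $\cB$ with probability at most
$|\cB|d^{-(l+1-j)}=pd^j$. This bound holds trivially when $j>l$. The
expected number of sequences is thus at most
\[
 (hkLd^{h-l+1}p)^k\leq(2hkL\Lambda/d)^{2h+1}.
\]
There are at most $hd^h(2d)^h$ choices of $(l,I,w)$, so a union bound
proves the claim. Fix shifts as in the claim.

Let $\lambda(i)$ be the least $l$ for which $i$ is $l$-critical, or $h$ if
there is none. Partners have the same value of $\lambda$, and their
addresses of that length are not linked. Each $l$-block has at most $K$
vertices with $\lambda(i)=l$; this includes $l=h$, where blocks are
singletons. Call them the special vertices of the block. Put $o_l(i)=2\nu$
if $i$ is the $\nu$th special vertex of its $l$-block. Otherwise put
$o_l(i)=2\nu+1$, where $\nu$ special vertices of the block precede $i$.
Let $W(i)$ be the window with index
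\[
 (x_1(i),o_1(i),\ldots,x_{\lambda(i)}(i),o_{\lambda(i)}(i)).
\]

Suppose that $i<i'$. Let $l$ be the first level at which either $i$ and
$i'$ lie in different blocks or $l=\min\{\lambda(i),\lambda(i')\}$. For
$j<l$ we have $x_j(i)=x_j(i')$ and $o_j(i)\leq o_j(i')$. If the $l$-blocks
differ, then $x_l(i)<x_l(i')$. If they coincide, then $x_l(i)=x_l(i')$ and
$o_l(i)<o_l(i')$. In both cases $W(i)$ precedes $W(i')$. Finally, the
windows of two partners have addresses that are not linked, so some edge
between them is red. These edges form a red copy of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $R=n^{1+\eps}$ and $\gamma=2/\log R$. We show by induction on
$N\geq s$ that a coloring on $N$ vertices with no red $M$ contains a blue
$K_u(s)$ with $u\geq(N/(sR))^\gamma$. For $N\leq sR$, take $u=1$. For
$N>sR$, Lemma~\ref{lem:pair} gives sets $A$ and $B$, each of size at least
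$N/R>s$. Apply the induction hypothesis to both sets and combine the two
multipartite graphs. The number of parts is at least
\[
 \left(\frac{|A|}{sR}\right)^\gamma+\left(\frac{|B|}{sR}\right)^\gamma
 \geq2\left(\frac{N}{sR^{3/2}}\right)^\gamma
 =\left(\frac{N}{sR}\right)^\gamma,
\]
as required. This quantity exceeds $t-1$ when
$N>sR^{1+\frac12\log(t-1)}$.
\end{proof}

\section{A graph on words}\label{sec:construction}

This section and the next two prove the following theorem. An
\emph{interval of $W$} is a set of consecutive elements of the ordered set
$W$.

\begin{theorem}\label{thm:graph}
Fix integers $t\geq3$ and $D\geq1$, and put $H=\lceil D\log t\rceil-1$.
There is a positive integer $C$ such that, for every sufficiently large
integer $\beta$ and $b=\beta^C$, some ordered $K_t$-free graph $G$ with at
least $2^{-H}b^{D+H}$ vertices has the following property. Every set $W$
of $n\geq b^{2D+3}$ vertices contains pairwise disjoint intervals
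$I_j,J_j$ of $W$, for $1\leq j\leq b^{D-1}$, each of size at least
$n/b^{D+4}$, such that $G$ contains all edges between $I_j$ and $J_j$.
\end{theorem}

Put $m=H$ and $S=Dm$. A \emph{profile} is a vector
$s=(s_1,\ldots,s_H)\in\{0,\ldots,m\}^H$ with sum $S$. Its \emph{end} is
the largest $l$ with $s_l>0$. Profiles exist because $H\geq D$. Let $\Pi$
be their number, and define the constants
\[
 T=(2\Pi)^{4mH}+1,\qquad K=\max\{t,T^2\},\qquad r=6mK+1,\qquad C=rm.
\]
For a large integer $\beta$, put
\[
 q=\beta^r,\qquad b=q^m,\qquad a=q^S=b^D,\qquad
 \lambda=\lceil\log b\rceil,\qquad P=\lambda^{16}.
\]
Until the end of Section~\ref{sec:edges}, asymptotic notation refers to
$\beta\to\infty$ with $t$ and $D$ fixed.

Elements of $[\beta]$ are \emph{digits}, elements of $\Omega=[\beta]^C$
are \emph{letters}, and elements of $\Omega^H$ are \emph{words}. Thus
$|\Omega|=b$. We write $u_l$ for the $l$th letter of $u$, and we also
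regard a word as a string of $CH$ digits. A \emph{key} is a pair
$\kappa=(p,\{X,Y\})$, where $p\in[CH]$ is its \emph{position} and the
distinct digits $X,Y$ are its \emph{sides}. The key of two distinct words
consists of the first position at which their digits differ and their two
digits at that position.

Informally, a word has $mH$ coordinates of size $q$, and an edge will
impose $S$ equations on them. We will show that each doubling of a clique
uses up at least $S$ coordinates.

\subsection*{Profiles and hash functions}

Assign a profile to every key so that the following holds.
\begin{itemize}
\item[(P)] For every position $p$ and profile $s$, each set of $\lambda^3$
digits contains $T$ digits such that all keys at position $p$ on pairs of
these $T$ digits have profile $s$.
\end{itemize}
A uniformly random assignment works. Indeed, a fixed set of $x\geq
\lambda^2$ digits spans fewer than $\binom x2/(2\Pi)$ keys of profile $s$
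at position $p$ with probability $\exp(-\Omega(x^2))$, and there are at
most $\beta^x$ sets of size $x$. So we may assume that this never happens.
Repeatedly choosing a digit of largest degree in profile $s$ and passing
to its neighborhood then gives (P).

Let $\kappa$ be a key with profile $s$. For each side $X$, each $l\in[H]$
and each \emph{index} $i\in[P]$, choose $s_l$ uniformly random functions
$\Omega\to[q]$. We call them \emph{hash functions} of $\kappa$ and combine
them into a map
\[
 h_{\kappa,X,l,i}:\Omega\to[q]^{s_l}.
\]
All choices are independent, and there are at most $\beta^3$ hash
functions in total. A letter $x$ on side $X$ and a letter $y$ on side $Y$
\emph{agree at $(\kappa,l,i)$} if
$h_{\kappa,X,l,i}(x)=h_{\kappa,Y,l,i}(y)$. This condition is empty when
$s_l=0$.

Regard the values $h(x)$, for hash functions $h$ and letters $x$, as
variables. An \emph{equation on $V\subseteq\Omega$} equates two distinct
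variables whose letters lie in $V$. A list of equations is
\emph{triangular} if each equation contains a variable that occurs in no
earlier equation. A triangular list of $E$ equations holds with
probability $q^{-E}$. Let $\Sigma$ be the set of letters $x$ with the
following property.
\begin{itemize}
\item[(G)] If $x\in V\subseteq\Omega$ and $|V|\leq K$, then every
triangular list of true equations on $V$ has length at most $m(|V|-1)$.
\end{itemize}
A fixed letter fails (G) with probability at most
\[
 \sum_{v=1}^K b^{v-1}(K\beta^3)^{2mK}q^{-m(v-1)-1}=O(1/\beta).
\]
Hence $|\Sigma|\geq b/2$ with probability $1-o(1)$.

\subsection*{Obstructions and edges}

Fix a position $p$. For distinct digits $X$ and $Z$, write $s(XZ)$ for the
profile of $(p,\{X,Z\})$. The \emph{type of $X$ at $Z$} is the pair
consisting of $s(XZ)$ and the sign of $X-Z$. There are at most $2\Pi$
types.

Let $\kappa=(p,\{X,Y\})$ have a profile with end $e$, and let
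$u,v\in\Omega^e$ be placed on the sides $X$ and $Y$, respectively. The
pair $(u,v)$ is \emph{obstructed} for $\kappa$ if there are a digit
$Z\notin\{X,Y\}$, an integer $l\in[e]$, a letter $w\in\Omega$, and a set
$\cA$ of at most $m$ hash functions of keys at positions smaller than $p$,
such that:
\begin{itemize}
\item[(O1)] $X$ and $Y$ have different types at $Z$;
\item[(O2)] $s_l(XZ)$ and $s_l(YZ)$ are positive, and their sum exceeds
$m-|\cA|$;
\item[(O3)] $h(u_l)=h(v_l)=h(w)$ for every $h\in\cA$;
\item[(O4)] with $w$ on side $Z$, the letters $u_l,w$ agree at
$((p,\{X,Z\}),l,i)$ for some $i$, and the letters $v_l,w$ agree at
$((p,\{Y,Z\}),l,i')$ for some $i'$.
\end{itemize}
This definition does not involve the hash functions of $\kappa$ itself.

For every key with end $e$, each of its sides, and each $u\in\Omega^e$, we
will choose a \emph{tag} in $[P]^H$. The pair $(u,v)$ above is
\emph{joined} for $\kappa$ if it is not obstructed, $u$ and $v$ have the
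same tag $(i_1,\ldots,i_H)$ on their respective sides of $\kappa$, and
$u_l,v_l$ agree at $(\kappa,l,i_l)$ for every $l\leq e$.

Let $G_0$ be the graph on $\Sigma^H$, ordered lexicographically by digits,
in which two words with key $\kappa$ are adjacent if their prefixes of $e$
letters are joined for $\kappa$. Here $e$ is the end of the profile of
$\kappa$. Obtain $G$ by replacing each vertex of $G_0$ with an independent
interval of $a$ vertices, and each edge with a complete bipartite graph.

\section{Bounding the clique number}\label{sec:cliques}

We need a version of Kraft's inequality for weighted complete graphs.

\begin{lemma}\label{lem:kraft}
Let $k\geq2$. For each $l\in[H]$, let $\rho_l\geq0$ and let $s_l$ be a
nonnegative weighting of the pairs in $[k]$, where $\sum_ls_l(ij)=1$ for
every pair $ij$. Suppose that:
\begin{itemize}
\item[(a)] for every $l$ and every nonempty $I\subseteq[k]$, the total
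$s_l$-weight of the pairs in $I$ is at most $\rho_l(|I|-1)$;
\item[(b)] any three elements of $[k]$ can be named $x,y,z$ so that
$s_l(xz)+s_l(yz)\leq\rho_l$ for every $l$.
\end{itemize}
Put $\tau_i=\sum_l\min\{\rho_l,\sum_{j\neq i}s_l(ij)\}$. Then
$\sum_{i=1}^k2^{-\tau_i}\leq1$.
\end{lemma}

\begin{proof}
Assume that $\tau_1\leq\cdots\leq\tau_k$. Put $\zeta=\tau_k$ and
$\sigma_j=\sum_{i=1}^j(\tau_i-i)$ for $0\leq j\leq k-1$. We first obtain
lower bounds on the $\sigma_j$.

Fix $l$ and omit it from the notation. Let $s(I)$ be the total weight
inside $I$, let $d_i$ be the weighted degree of $i$, and put
$f_i=\min\{\rho,d_i\}$. For $j\in I\subseteq[k]$, we have
\begin{equation}\label{eq:root}
 s(I)\leq\sum_{i\in I\setminus\{j\}}f_i.
\end{equation}
To see this, apply (a) to the set consisting of $j$ and those $i\in I$
with $f_i=\rho$. Every other pair in $I$ has an endpoint $i$ outside this
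set, and $f_i=d_i$ for such $i$. Summing \eqref{eq:root} over $l$, with
$I=[j+1]$ and with $j+1$ as the omitted element, gives
\begin{equation}\label{eq:prefix}
 \sigma_j\geq0\qquad(0\leq j\leq k-1).
\end{equation}

Suppose that $k\geq3$. Name the last three elements $x,y,z$ as in (b), and
let $J=[k-3]$. For a fixed $l$, let $w_x,w_y,w_z$ be the total weights
from $x,y,z$ to $J$, and put $\pi=\sum_{i\in J}f_i-s(J)$. We claim that
\begin{equation}\label{eq:loss}
 d_z-f_z\leq(\pi-w_x)+(\pi-w_y).
\end{equation}
Both terms on the right are nonnegative by \eqref{eq:root}, so we may
assume that $f_z=\rho$. If $f_i=d_i$ for all $i\in J$, then
$\pi\geq w_x+w_z$, while (b) gives $d_z-\rho\leq w_z$. This proves
\eqref{eq:loss} in that case. Otherwise some $j\in J$ has $f_j=\rho$, and
\eqref{eq:root} for $J$ and $j$ gives $\pi\geq\rho$. Applying
\eqref{eq:root} to $[k]$ and $x$ then gives
\[
 w_x+w_y+d_z\leq\pi+2\rho\leq2\pi+\rho,
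\]
which again proves \eqref{eq:loss}. Each of $\pi-w_x$ and $\pi-w_y$ sums
over $l$ to $\sigma_{k-3}$, and $d_z-f_z$ sums to $k-1-\tau_z$. Therefore
\begin{equation}\label{eq:triple}
 \sigma_{k-3}\geq\frac{k-1-\zeta}2.
\end{equation}

We now use a standard majorization argument. Suppose that $g_0=0$ and
$g_j\leq\sigma_j$ for $1\leq j\leq k-1$, and put $c_j=j+g_j-g_{j-1}$. By
convexity,
\begin{equation}\label{eq:major}
 \sum_{j=1}^{k-1}(2^{-c_j}-2^{-\tau_j})
 \geq(\ln2)\sum_{j=1}^{k-1}2^{-\tau_j}(\tau_j-c_j)\geq0.
\end{equation}
The second inequality follows from summation by parts, since $2^{-\tau_j}$
is nonincreasing and the partial sums of $\tau_j-c_j$ equal
$\sigma_j-g_j$. If $\zeta\geq k-1$, then taking all $g_j=0$ proves the
lemma. By \eqref{eq:prefix} and \eqref{eq:triple}, this covers $k=2$ and
$k=3$.

Assume that $k\geq4$ and $\zeta<k-1$. Since $\sigma_{k-1}\geq0$,
\[
 \sigma_j\geq\sum_{i=j+1}^{k-1}(i-\zeta)
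 =(k-1-j)\left(\frac{j+k}2-\zeta\right).
\]
The case $j=0$ shows that $\zeta\geq k/2$. We may therefore apply
\eqref{eq:major} with
\begin{align*}
 g_j&=(k-1-j)\max\left\{0,\frac{j+k}2-\zeta\right\}\qquad(j\neq k-3),\\
 g_{k-3}&=\max\left\{2k-3-2\zeta,\frac{k-1-\zeta}2\right\}.
\end{align*}
It remains to show that $F(\zeta)=2^{-\zeta}+\sum_{j=1}^{k-1}2^{-c_j}$ is
at most one on $[k/2,k-1]$. The $g_j$ are piecewise affine in $\zeta$, so
$F$ is convex between their breakpoints. The breakpoints and endpoints are
$k-5/3$ and the numbers $k-\nu/2$ with $\nu\in\{2,4,5,\ldots,k\}$.

At $\zeta=k-\nu/2$, we have $c_j=j$ for $j\leq k-\nu$ and $c_j=\zeta$ for
larger $j$. Thus
\[
 F(\zeta)=1-2^{\nu-k}+\nu2^{\nu/2-k}\leq1,
\]
because $\nu\leq2^{\nu/2}$ for $\nu=2$ and for $\nu\geq4$. At
$\zeta=k-5/3$, we have $c_j=j$ for $j\leq k-4$, $c_{k-3}=\zeta-1$, and
$c_{k-2}=c_{k-1}=\zeta$. Thus
\[
 F(\zeta)=1-2^{4-k}+5\cdot2^{5/3-k}<1,
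\]
because $5^3\cdot2^5<2^{12}$.
\end{proof}

Condition (a) alone allows $k=3$ and $\tau_1=\tau_2=\tau_3=3/2$, for which
the conclusion fails. Obstructions were introduced in order to obtain (b).

\begin{lemma}\label{lem:clique}
For every choice of hash functions and tags, $G_0$ and $G$ are $K_t$-free.
\end{lemma}

\begin{proof}
Let $Q$ be a clique of $G_0$ with $1\leq|Q|\leq t$. Let $p$ be the first
position at which its words do not all have the same digit, with
$p=\infty$ if $|Q|=1$. For each $l$, let $\cA_l$ be a set of at most $m$
hash functions of keys at positions smaller than $p$, each of which is
constant on $\{u_l:u\in Q\}$. Put $\rho_l=m-|\cA_l|$. We prove by
induction on $|Q|$ that
\begin{equation}\label{eq:clique}
 |Q|\leq2^{(\rho_1+\cdots+\rho_H)/S}.
\end{equation}
With all $\cA_l$ empty, this gives $|Q|\leq2^{H/D}<t$. The lemma follows,
since $G$ has the same clique number as $G_0$.

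The case $|Q|=1$ is clear. Otherwise partition $Q$ into $Q_1,\ldots,Q_k$
according to the digit at position $p$, and choose a representative from
each part. Let $s(ij)$ be the profile of the key between $Q_i$ and $Q_j$.
We check the hypotheses of Lemma~\ref{lem:kraft} for the numbers
$s_l(ij)/S$ and $\rho_l/S$.

For (a), let $V$ be the set of $l$th letters of the representatives
indexed by $I$. The functions in $\cA_l$ give a triangular list of
$|\cA_l|(|V|-1)$ true equations on $V$. Each pair $ij$ in $I$ gives
$s_l(ij)$ further equations, and each of these uses hash functions that
have not yet appeared. By (G),
\[
 \sum_{ij\subseteq I}s_l(ij)\leq\rho_l(|V|-1)\leq\rho_l(|I|-1).
\]

For (b), take three parts with digits $X<Y<Z$, and write $e(XY)$ for the
end of $s(XY)$. If $e(XZ)\geq\min\{e(XY),e(YZ)\}$, call $Y$ the apex.
Otherwise call $X$ the apex. The other two digits have different types at
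the apex: the signs differ in the first case, and the profiles differ in
the second. In both cases, the key opposite the apex ends no earlier than
at least one of the two keys at the apex. Now fix $l$. If one of the two
profiles at the apex vanishes at $l$, the inequality in (b) follows from
(a). If both are positive, then $l$ is at most the end of the opposite
key. Were their sum larger than $\rho_l$, the set $\cA_l$ and the $l$th
letter of the apex representative would obstruct the pair formed by the
other two representatives. These representatives are adjacent, so (b)
holds.

All edges between $Q_i$ and $Q_j$ are present, so all prefixes of their
words have the same tag for the key between them. It follows that the
$s_l(ij)$ hash functions on the side of $Q_i$ selected by this tag are
constant on the $l$th letters of $Q_i$. When passing to $Q_i$, we can
therefore add $\min\{\rho_l,\sum_{j\neq i}s_l(ij)\}$ functions to $\cA_l$.
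With $\tau_i$ as in Lemma~\ref{lem:kraft}, the induction hypothesis gives
$|Q_i|\leq2^{(\rho_1+\cdots+\rho_H)/S-\tau_i}$. Summing over $i$ proves
\eqref{eq:clique}.
\end{proof}

\section{Edges in large sets}\label{sec:edges}

We first show that obstructions cannot cover all pairs. The last step of
the proof is Hansel's counting argument \cite{Hansel}.

\begin{lemma}\label{lem:unobstructed}
Fix a position $p$, a profile $s$ with end $e$, and $T$ digits such that
all keys at position $p$ on pairs of these digits have profile $s$. Choose
$u^X\in\Sigma^e$ for each of the digits $X$. Then some pair $(u^X,u^Y)$ is
not obstructed for $(p,\{X,Y\})$.
\end{lemma}

\begin{proof}
Suppose otherwise, and choose a witness $(Z,l,w,\cA)$ for each pair
$\{X,Y\}$. Say that the witness \emph{uses} the keys $(p,\{X,Z\})$ and
$(p,\{Y,Z\})$.

Fix $l$. Start with $V=V_0$, the set of the letters $u^X_l$, and with an
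empty list of equations. Go through the witnesses with this value of $l$,
and process a witness only if it uses a key that no previously processed
witness uses. If $w\notin V$, add $w$ to $V$. Then append the equations
$h(w)=h(u^X_l)$ for $h\in\cA$ and the equations in (O4). Each contains a
new variable at $w$, and by (O2) there are at least $m+1$ of them. If
$w\in V$, append one equation from (O4) belonging to the new key.

The list remains triangular and $|V|\leq T^2$. After $j$ witnesses have
been processed, the list has at least $m(|V|-|V_0|)+j$ equations. Hence
$j\leq mT$ by (G). Summing over $l$, all the witnesses together use at
most $2mHT$ keys.

For each of the $T$ digits $X$, let $d_X$ be the number of digits $Z$ for
which $(p,\{X,Z\})$ is used. Then $\sum_Xd_X\leq4mHT$. Give every digit
$Z$ an independent label, uniform among the $2\Pi$ possible types. Let
$E_X$ be the event that each of these $d_X$ digits $Z$ is labeled with the
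type of $X$ at $Z$. By (O1), the events $E_X$ are pairwise disjoint. By
convexity,
\[
 1\geq\sum_X(2\Pi)^{-d_X}\geq T(2\Pi)^{-4mH},
\]
contrary to the choice of $T$.
\end{proof}

Next we show that the agreement conditions retain many unobstructed pairs.
For a profile $s$ with end $e$, call a nonempty set $U\subseteq\Sigma^e$
\emph{$s$-regular} if, in its tree of prefixes, every node at depth $l-1$
has exactly $q^{s_l}$ children, for $1\leq l\leq e$. Such a set has size
$a$.

\begin{lemma}\label{lem:hash}
The hash functions can be chosen so that $|\Sigma|\geq b/2$ and the
following holds. Let $\kappa$ be a key with profile $s$ and end $e$. Let
$U,U'$ be $s$-regular sets on its two sides, with at least
$\lambda^{-6}a^2$ unobstructed pairs in $U\times U'$. Then there are
$(i_1,\ldots,i_H)\in[P]^H$ and a matching of at least $\lambda^{-7}a$
unobstructed pairs $(u,v)\in U\times U'$ such that $u_l,v_l$ agree at
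$(\kappa,l,i_l)$ for every $l\leq e$.
\end{lemma}

\begin{proof}
Put $\delta=\lambda^{-7}$. Fix $\kappa$ and $l$ with $s_l\geq1$, and put
$x=q^{s_l}$. Fix two lists of $x$ elements of $\Omega^e$, one on each
side, such that the $l$th letters within each list are distinct. Condition
on the hash functions of all other keys. This determines the proportion
$\theta$ of unobstructed pairs between the lists.

For $i\in[P]$, label each entry $u$ on side $X$ by
$h_{\kappa,X,l,i}(u_l)$, and label the other side in the same way. A pair
with one entry from each list is \emph{$i$-isolated} if its entries have
the same label and no other entry has that label. This depends only on the
$l$th letters in the lists, and it has probability
$x^{-1}(1-1/x)^{2x-2}\geq1/(8x)$. Let $N_i$ count the unobstructed
$i$-isolated pairs. The sum $\sum_iN_i$ is a function of $2Px$ independent
labels, and changing one label changes it by at most two. By the bounded
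differences inequality \cite{McDiarmid}, the inequality
\begin{equation}\label{eq:sample}
 \frac1{Px}\sum_{i=1}^PN_i\geq\frac\theta8-\delta
\end{equation}
fails with probability at most $\exp(-\delta^2Px/4)=\exp(-\lambda^2x/4)$.
There are at most $b^{2Hx}$ pairs of lists and at most $\beta^3$ choices
of $(\kappa,l)$. Thus we can fix the hash functions so that
\eqref{eq:sample} always holds and $|\Sigma|\geq b/2$.

Now let $U,U'$ be as in the statement. Given $(i_1,\ldots,i_H)$, we pair
nodes of their prefix trees, starting with the two roots. Suppose that two
nodes at depth $l-1$ are paired. If $s_l=0$, pair their unique children.
Otherwise pair those children whose last letters form $i_l$-isolated pairs
with respect to the two sets of children. This gives a matching at every
depth.

Give a pair of nodes weight equal to the proportion of unobstructed pairs
of leaves below it. Let $\theta_l$ be the total weight of the pairs at
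depth $l$, divided by $q^{s_1+\cdots+s_l}$ and averaged over
$(i_1,\ldots,i_H)$. Then $\theta_0\geq\lambda^{-6}$, and
$\theta_l=\theta_{l-1}$ if $s_l=0$. If $s_l\geq1$, take a pair at depth
$l-1$ and choose an independent uniform leaf below each of its $2q^{s_l}$
children. Apply \eqref{eq:sample} to these two lists and take
expectations. There are at most $q^{s_1+\cdots+s_{l-1}}$ pairs at depth
$l-1$, and they do not depend on $i_l$. Summing over them gives
$\theta_l\geq\theta_{l-1}/8-\delta$. Hence
\[
 \theta_e\geq8^{-H}\lambda^{-6}-2\delta\geq\lambda^{-7}.
\]
Some choice of $(i_1,\ldots,i_H)$ therefore gives at least $\lambda^{-7}a$
unobstructed pairs at depth $e$.
\end{proof}

Fix these hash functions, and put $g=\lambda^{32H+15}$. A \emph{fan}
consists of a position $p$, a profile $s$, a set of $g$ digits, and an
$s$-regular set $U_X$ for each of these digits $X$.

\begin{lemma}\label{lem:fan}
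The tags can be chosen so that every fan has two digits $X,Y$ for which
$(p,\{X,Y\})$ has profile $s$ and $U_X\times U_Y$ contains a matching of
at least $a/b$ pairs joined for this key.
\end{lemma}

\begin{proof}
Fix a fan, and choose $u^X\in U_X$ uniformly and independently. Call
$\{X,Y\}$ good if its key has profile $s$ and $(u^X,u^Y)$ is not
obstructed. By (P) and Lemma~\ref{lem:unobstructed}, every $\lambda^3$
digits of the fan contain a good pair. By double counting, the proportion
of good pairs is at least $\binom{\lambda^3}2^{-1}\geq2\lambda^{-6}$.
Taking expectations, at least $\lambda^{-6}\binom g2$ pairs $\{X,Y\}$ have
profile $s$ and have at least $\lambda^{-6}a^2$ unobstructed pairs in
$U_X\times U_Y$. For each of them, fix a vector in $[P]^H$ and a matching
as in Lemma~\ref{lem:hash}.

Choose all tags independently and uniformly. A pair in one of these
matchings is joined if both its members receive the vector fixed for that
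matching. These events have probability $P^{-2H}$. They are independent,
since tags are chosen separately for each key and side. The expected
number that occur is at least
\[
 \mu=\lambda^{-32H-13}\binom g2a=\frac{\lambda^2(g-1)a}2.
\]
By Chernoff's bound, fewer than $\mu/2$ occur with probability at most
$\exp(-\mu/8)$. The number of fans is
$O(\beta^gb^{Hga})=\exp(O(\lambda ga))$. So, for some choice of tags, at
least $\mu/2$ of these events occur in every fan. One of the matchings
then contains at least $\lambda^{-32H-13}a/2\geq a/b$ joined pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Choose the tags as in Lemma~\ref{lem:fan}. The graph $G$ has
$a|\Sigma|^H\geq2^{-H}b^{D+H}$ vertices, and it is $K_t$-free by
Lemma~\ref{lem:clique}.

Let $W$ be a set of $n\geq a^2b^3$ vertices. Form the tree whose nodes at
depth $l\leq H$ are the $l$-letter prefixes of the words represented in
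$W$, and whose leaves, at depth $H+1$, are the elements of $W$. We prune
this tree from the bottom up. At each depth, group the nodes by the
largest power of two not exceeding their number of children. Keep the
group with the most surviving leaves, trim each of its nodes to that many
children, and discard all nodes with no leaf below them. Each step loses a
factor $O(\lambda)$. In the resulting tree, every node at depth $l-1$ has
the same number $d_l$ of children, and
\[
 d_1\cdots d_{H+1}\geq n/\lambda^{O(1)},\qquad
 d_1,\ldots,d_H\leq b,\qquad d_{H+1}\leq a.
\]
In particular there is a least $l_0\leq H$ with $d_{l_0}\geq g^C$. Since
$d_1\cdots d_{l_0}\leq b\lambda^{O(1)}$, we have
\begin{equation}\label{eq:branching}
 d_{l_0+1}\cdots d_{H+1}\geq n/b^2,
 \qquad d_{l_0+1}\cdots d_H\geq ab=q^{S+H}.
\end{equation}
The second inequality gives
$\sum_{l=l_0+1}^H\lfloor\log_qd_l\rfloor\geq S$. Hence there is a profile
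$s$, with end $e>l_0$, such that
\[
 s_l=0\quad(l\leq l_0),\qquad
 s_l=\lfloor\log_qd_l\rfloor\quad(l_0<l<e),\qquad
 s_e\leq\log_qd_e.
\]
Then $d_{l_0+1}\cdots d_e\leq q^{S+H}b=ab^2$. By \eqref{eq:branching},
every node at depth $e$ has at least $n/(ab^4)$ leaves below it.

Take a node at depth $l_0-1$. The last letters of its children are at
least $g^C$ distinct strings of $C$ digits. Some $g$ of them have a common
initial segment followed by pairwise distinct digits, since otherwise
there would be at most $(g-1)^C$ strings. Let $p$ be the position of these
distinct digits in the whole word. Below each of the $g$ corresponding
children, retain $q^{s_l}$ children of each retained node at depth $l-1$,
for $l_0<l\leq e$. The nodes at depth $e$ form a fan.

Lemma~\ref{lem:fan} gives $a/b=b^{D-1}$ disjoint joined pairs of nodes
between two sets $U_X$ and $U_Y$ of this fan. The elements of $W$ with a
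given prefix form an interval of $W$. Any two words extending the nodes of
one of these pairs have key $(p,\{X,Y\})$, so they are adjacent. This
gives the required intervals $I_j$ and $J_j$.
\end{proof}

\section{Random matchings}\label{sec:random}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=\lceil\log n\rceil$, and fix intervals $I,J$ with $|I||J|\leq2n$.
If more than $2h$ vertices of $I$ have their partner in $J$, then $M_n$
contains $h$ edges from a fixed set of at most $2n$ pairs. For large $n$,
this has probability at most
\[
 \binom{2n}h\left(\frac2n\right)^h\leq\frac{4^h}{h!}=n^{-\omega(1)}.
\]
There are at most $n^4$ pairs of intervals, so $M_n$ is dispersed with
high probability. Theorem~\ref{thm:upper}, applied with $s=1$ and a
smaller $\eps$, gives the upper bound.

For the lower bound, fix a large integer $D$ and take $H,C$ from
Theorem~\ref{thm:graph}. Let $b$ be the largest $C$th power of an integer
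with $b^{2D+14}\leq n$, so that $n=(1+o(1))b^{2D+14}$. Color the edges of
$G$ blue and all other pairs red. There is no blue $K_t$. Put $k=b^{D-1}$
and $\ell=b^{D+10}$. If there is a red copy of $M_n$, apply
Theorem~\ref{thm:graph} to its vertex set and shorten the resulting
intervals. We obtain pairwise disjoint intervals
$I_1,J_1,\ldots,I_k,J_k\subseteq[n]$ of size $\ell$ such that $M_n$ has no
edge between $I_j$ and $J_j$ for any $j$.

Fix such a system of intervals. It forbids $k\ell^2$ pairs, and each
vertex lies in at most $\ell$ of them. Reveal the edges of $M_n$ in a
uniformly random order, so that each edge is uniform among the pairs of
vertices not yet covered. Before each of the first $\lceil k\ell/4\rceil$
steps, at least $k\ell^2/2$ forbidden pairs are still available. Thus
$M_n$ avoids all forbidden pairs with probability at most
\[
 \left(1-\frac{k\ell^2}{n^2}\right)^{k\ell/4}
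 \leq\exp\left(-\frac{k^2\ell^3}{4n^2}\right)\leq\exp(-kb/5).
\]
There are at most $n^{2k}$ systems of intervals, and $b/\log n\to\infty$.
With high probability there is therefore no red $M_n$, and
\[
 \ro(M_n,K_t)>2^{-H}b^{D+H}=n^{(D+H)/(2D+14)-o(1)}.
\]
As $D\to\infty$, the ratio $(D+H)/(2D+14)$ tends to $(1+\log t)/2$.
Choosing $D$ large in terms of $t$ and $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diagonal}]
Let $M$ be dispersed. Split $[n]$ into at most $2\sqrt n$ intervals of
size at most $\sqrt n$. Each spans at most $L/2$ edges, so it can be cut
into at most $L$ intervals that span no edge. Hence $K_t(n)$ contains $M$
for $t=\lceil2L\sqrt n\rceil$. Since $\log t=(1/2+o(1))\log n$,
Theorem~\ref{thm:upper} gives
$\ro(M)\leq\ro(M,K_t(n))\leq n^{(1/4+\eps)\log n}$ for large $n$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines the coefficient of $\log t$, but it does
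not give the exact exponent for an individual clique. It would be
interesting to know whether the upper bound is sharp when $t-1$ is a power
of two. Our lower bound requires $t$ to be fixed, and our upper bound uses
the dispersion of the matching. We therefore leave open whether
$\ro(M_n,K_n)=n^{(1/2+o(1))\log n}$ with high probability, and whether the
coefficient $1/2$ also holds for the worst ordered matching. By
\eqref{eq:cfls} and Theorem~\ref{thm:main}, the worst-case coefficient
lies between $1/2$ and $1$.

\end{document}
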